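\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fb}{\mathfrak{b}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\begin{document}

\title[Relative Severi inequalities over higher dimensional bases]{Relative Severi inequalities for fibrations of maximal Albanese dimension over higher dimensional bases}
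\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f: X \to Y$ be a fibration of maximal Albanese dimension with general fiber $F$, and let $n=\dim X$. When $Y$ is a curve and $f$ is relatively minimal, Hu and Zhang proved that $K_{X/Y}^n \ge 2n!\chi_f$. We extend this inequality to fibrations over surfaces, with no condition on the singular fibers. Namely, $\vol(K_{X/Y}) \ge 2n!\,\ch_2(Rf_*\omega_{X/Y})$, and $\vol(X)-\binom n2\vol(Y)\vol(F)\ge 2n!\chi_f$ if $Y$ is not ruled. Both bounds are sharp, and their analogues fail in every base dimension greater than two. Over a base of maximal Albanese dimension, the second one holds in all dimensions with an explicit correction term. We also improve the constant $2n!$, already over curves, whenever $F$ does not satisfy the Severi equality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a smooth complex projective variety $V$, write $\vol(V)=\vol(K_V)$ and
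$$
\delta(V):=\vol(V)-2(\dim V)!\,\chi(V,\omega_V).
$$
If $V$ is of maximal Albanese dimension, then $\delta(V)\ge 0$. This is the Severi inequality, due to Pardini \cite{Pardini} for surfaces and to Barja \cite{Barja15} and Zhang \cite{Zhang14} in general. Hu and Zhang \cite[Theorem 1.2]{HZ} proved the relative version conjectured by Barja: a relatively minimal fibration $f:X\to B$ of maximal Albanese dimension from an $n$-fold to a curve satisfies
\begin{equation}\label{eq: HZ}
K_{X/B}^n\ge 2n!\,\chi_f .
\end{equation}
The purpose of this paper is to find out for which dimensions of the base such an inequality holds. The method also strengthens \eqref{eq: HZ} itself.

\subsection{Relative invariants}
Let $f:X\to Y$ be a fibration between smooth complex projective varieties, with general fiber $F$. Throughout the paper,
$$
n=\dim X,\qquad b=\dim Y\ge 1,\qquad d=\dim F\ge 1 .
$$
As in \cite{HZ}, $f$ is \emph{of maximal Albanese dimension} if the Albanese map of $X$ is generically finite on $F$, and
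$$
\chi_f:=\chi(X,\omega_X)-\chi(Y,\omega_Y)\chi(F,\omega_F).
$$

There are two natural ways to read \eqref{eq: HZ} when $b>1$. The first, proposed by Zhang \cite{Zhang15} for families of curves, replaces $\chi_f$ by a top Chern character. Put $\ch(f):=\ch(Rf_*\omega_{X/Y})\in H^*(Y,\QQ)$, and for a $\QQ$-divisor $N$ on $Y$ put
$$
\lambda_f(N):=\int_Y \ch(f)\,e^N,\qquad \lambda_f:=\lambda_f(0)=\ch_b(f).
$$
The second keeps $\chi_f$ and replaces $K_{X/B}^n$ by
$$
v_f:=\vol(X)-\binom nb\vol(Y)\vol(F),
$$
which is non-negative by Kawamata's product formula \cite{Kawamata}. In the situation of \eqref{eq: HZ}, after resolving the singularities of $X$, we have $\lambda_f=\chi_f$ and $\vol(K_{X/B})=K_{X/B}^n$. The latter number also equals $v_f$ if $g(B)\ge1$.

We need one more invariant, which records how far $F$ is from the Severi equality. Define
$$
\theta(s):=\sum_{i=0}^b\binom ni s^{n-i}(1-s)^i\quad(0\le s\le 1),\qquad \theta(s):=1\quad (s\ge1).
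$$
On $[0,1]$ we have $\theta'(s)=d\binom nb s^{d-1}(1-s)^b$, so $\theta$ increases strictly from $0$ to $1$ there. For $f$ of maximal Albanese dimension, set
$$
\sigma:=\left(\frac{2\,d!\,\chi(F,\omega_F)}{\vol(F)}\right)^{1/d}\in[0,1],\qquad \theta_f:=\theta(\sigma),
$$
with $\sigma=0$ if $F$ is not of general type. Thus $\theta_f\le1$, and $\theta_f<1$ if $\delta(F)>0$.

\subsection{Main results}

\begin{theorem}\label{main1}
Let $f:X\to Y$ be a fibration of maximal Albanese dimension. Suppose that $\dim Y\le 2$, or that $Y$ is a projective space or an abelian variety. Then for every nef $\QQ$-divisor $N$ on $Y$,
\begin{align}
\theta_f\,\vol(K_{X/Y}+f^*N)&\ge 2n!\,\lambda_f(N),\label{eq: main theta}\\
\vol(K_{X/Y}+f^*N)&\ge 2n!\,\lambda_f(N)+\binom nb N^b\,\delta(F).\label{eq: main defect}
\end{align}
In particular,
\begin{equation}\label{eq: main}
\vol(K_{X/Y})\ge 2n!\,\ch_b(Rf_*\omega_{X/Y}).
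\end{equation}
This is sharp for every such $Y$ and every $d$. If both sides of \eqref{eq: main} are equal and positive, then $\delta(F)=0$.
\end{theorem}

No flatness, minimality or semistability is assumed. Let us compare Theorem \ref{main1} with what is known.

For $b=1$, it contains \eqref{eq: HZ} and the fact \cite[Theorem 1.3 (2)]{HZ} that equality with $\chi_f>0$ forces $\delta(F)=0$. More precisely, for relatively minimal $f$ with $\chi(F,\omega_F)>0$, inequality \eqref{eq: main theta} reads
\begin{equation}\label{eq: curve}
K_{X/B}^n\ \ge\ \frac{1}{n-(n-1)\sigma}\cdot \frac{nK_F^{n-1}}{\chi(F,\omega_F)}\,\chi_f .
\end{equation}
The coefficient of $\chi_f$ exceeds $2n!$ as soon as $\delta(F)>0$, and it tends to infinity with $K_F^{n-1}/\chi(F,\omega_F)$. The earlier improvements of \eqref{eq: HZ} require a hypothesis on the Albanese map of $F$ \cite{HZ}, or a Clifford--Severi inequality valid for all subsystems of $K_F$ \cite{Barja20}. In \eqref{eq: curve} only two numerical invariants of $F$ appear.

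For $b\ge2$, the closest results are Zhang's, on families of curves of genus $g$ with $K_{X/Y}$ nef. He proved that
$$
K_{X/Y}^n\ge 2n!\,\frac{g-1}{g+n-2}\,\ch_{b}(f_*\omega_{X/Y})
$$
for flat Cohen--Macaulay families over surfaces \cite{Zhang15}, and for semistable families over varieties finitely covered by an abelian or a toric Fano variety \cite{Zhang17}. For fibrations of maximal Albanese dimension over the bases in Theorem \ref{main1}, inequality \eqref{eq: main} removes the factor depending on $g$ and allows fibers of any dimension.

We turn to the second reading of \eqref{eq: HZ}.

\begin{theorem}\label{main2}
Let $f:X\to Y$ be a fibration of maximal Albanese dimension.
\begin{itemize}
\item[(1)] If $\dim Y\le2$ and $\kappa(Y)\ge0$, then
\begin{equation}\label{eq: main chi}
v_f\ge 2n!\,\chi_f .
\end{equation}
\item[(2)] If $Y$ is of maximal Albanese dimension, then for any $b$,
$$
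v_f\ge 2n!\,\chi_f-\frac{n!}{b!}\,\chi(F,\omega_F)\,\delta(Y).
$$
\end{itemize}
Both inequalities are sharp.
\end{theorem}

Since $\delta$ vanishes for curves of positive genus, (2) also reduces to \eqref{eq: HZ} when $b=1$.

\subsection{Related results}
One would like to drop the assumption on $Y$ in Theorem \ref{main1}, the correction term in Theorem \ref{main2} (2), and the first factor in \eqref{eq: curve}. The last statement would be the $f$-positivity, in the sense of Barja and Stoppino \cite{BS}, of $\omega_{X/B}\otimes\CP$ for a general torsion $\CP\in\Pic^0(X)$. None of these is possible.

\begin{theorem}\label{main3}
There exist fibrations of maximal Albanese dimension of each of the following kinds.
\begin{itemize}
\item[(1)] For every $b\ge3$, one with $v_f=0<\chi_f$ and one with $\vol(K_{X/Y})=0<\lambda_f$. In both, $Y$ is of general type and of maximal Albanese dimension.
\item[(2)] For every $b\ge13$ with $b\equiv1\pmod 4$, a smooth family of curves with $K_{X/Y}$ nef and big for which \eqref{eq: main} fails.
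\item[(3)] For every $n\ge3$, a relatively minimal one over a curve $B$ with
$$
K_{X/B}^n<\frac{nK_F^{n-1}}{\chi(F,\omega_F)}\,\chi_f .
$$
\end{itemize}
\end{theorem}

Hence $b\le2$ is exactly the range in which \eqref{eq: main} and \eqref{eq: main chi} hold for all bases of non-negative Kodaira dimension. For $b\ge3$ they fail with any positive constant in place of $2n!$. Two finer questions are left open. We do not know the optimal replacement for $\theta_f$ when $0<\sigma<1$, nor whether \eqref{eq: main} holds for $3\le b\le 12$ under the extra assumption that $K_{X/Y}$ is nef.

The proofs take place on the Okounkov body \cite{LM} for a flag passing through $F$. Clifford's theorem bounds its slices from below, and the factor $\theta_f$ comes from convexity. We use Pardini's covering trick \cite{Pardini} along the fibers. To reach $\ch_b$, we use Zhang's idea of pulling back by the Frobenius morphism \cite{Zhang15} or by an endomorphism \cite{Zhang17} of the base. For Theorem \ref{main2} (2) we use Xiao's method \cite{Xiao}. For the relation between filtrations and Okounkov bodies, see \cite{BC}.

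\subsection*{Notation and conventions}
Varieties are projective, and they are defined over $\CC$ unless stated otherwise. A fibration is surjective and has connected fibers. Its source and target are smooth, except when we quote \cite{HZ}. We use line bundles and divisors interchangeably, and $\equiv$ is numerical equivalence. The Lebesgue measure of $\Omega\subset\RR^k$ is $|\Omega|$, and $0\in\NN$.

\section{A Clifford type inequality for Okounkov bodies}\label{section: Clifford}

In this section the ground field is algebraically closed of any characteristic.

\subsection{Flags and leading coefficients}
Let $f:X\to Y$ be a fibration, and let $G$ and $H$ be base point free divisors on $Y$ and $X$. Suppose that we are given $G_1,\dots,G_b\in|G|$ and $H_1,\dots,H_d\in|H|$ such that the local equations of
$$
f^*G_1,\dots,f^*G_b,\ H_1,\dots,H_d
$$
are coordinates at a point $x\in X$. Let $X_i$ be the component through $x$ of the intersection of the first $i$ of these divisors. Define $Y_i\ni y:=f(x)$ in the same way, and put $F=X_b$ and $C=X_{n-1}$. We call the flag \emph{adapted} if all $X_i$ and $Y_i$ are smooth, $X_i=f^{-1}(Y_i)$ for $i\le b$, and $X_{b+j}=F\cap H_1\cap\dots\cap H_j$ for $j<d$, as schemes.

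Over $\CC$, if $G$ is big and $H$ is big on a general fiber, then general members give an adapted flag by Bertini's theorem. We may take $y$ to be very general.

Let $L$ be a line bundle on $X$ and $0\ne s\in H^0(X,L)$. Divide $s$ by the highest possible power of the equation of $X_1$, restrict to $X_1$, and repeat. The successive exponents form the valuation $\nu(s)\in\NN^n$. After $k$ steps we have obtained the \emph{order} $z=(\nu_1(s),\dots,\nu_k(s))$ of $s$ and its \emph{leading coefficient}. The latter is a non-zero section of a line bundle $L_z$ on $X_k$ that depends only on $L$ and $z$. For $z\in\NN^b$ and $u\in\NN^{d-1}$ we have
$$
L_z\simeq L|_F,\qquad L_{(z,u)}\simeq\Big(L-\sum u_jH\Big)\Big|_C .
$$
Leading coefficients are multiplicative. For a subspace $V\subset H^0(X,L)$, the leading coefficients of its elements of order $z$ form, together with $0$, a subspace $V_z\subset H^0(X_k,L_z)$, and
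$$
\dim V=\sum_{z\in\NN^k}\dim V_z .
$$

For a $\QQ$-divisor $D$, let $\Delta(D)\subset\RR^n$ be the closure of the set of all $\nu(s)/m$ with $0\ne s\in H^0(X,mD)$. It is convex and compact, and it depends only on the $\QQ$-linear equivalence class of $D$. If $D$ is big, then $n!\,|\Delta(D)|=\vol(D)$ by \cite[Theorem A]{LM}. The slice of $\Delta(D)$ over $z\in\RR^k$ is denoted by $\Delta(D)_z\subset\RR^{n-k}$. We use the same notation on $Y$ and on $F$. The following facts are immediate and will be used freely.
\begin{itemize}
\item $\Delta(D)+\Delta(D')\subset\Delta(D+D')$, and $\Delta(N)\times\{0\}\subset\Delta(f^*N)$.
\item $\Delta(f^*G)$ contains $0$ and the first $b$ unit vectors. $\Delta(H)$ contains $0$ and the last $d$ unit vectors.
\item If $A$ is an ample $\QQ$-divisor, then $\Delta(A)\supset[0,\varepsilon]^b\times\{0\}$ for some $\varepsilon>0$.
\end{itemize}

\begin{lemma}\label{lem: lift}
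Let $V\subset H^0(X,L)$ and $z\in\NN^k$ with $V_z\ne0$, and let $\fb\subset\CO_{X_k}$ be the base ideal of $V_z$. There are a divisor $A_0$ on $X$ and a section $a\in H^0(X_k,A_0)$ with $a(x)\neq0$ such that for all $m\ge0$,
$$
a\cdot H^0(X_k,\fb^m\otimes L_z^{m})\subset H^0(X,mL+A_0)_{mz}.
$$
\end{lemma}

\begin{proof}
The algebra $\bigoplus_m\fb^m\otimes L_z^m$ is a quotient of $\CO_{X_k}\otimes\Sym V_z$. As $X_k$ is proper, $R=\bigoplus_m H^0(X_k,\fb^m\otimes L_z^m)$ is a finite $\Sym V_z$-module. Take finitely many generators $g_j\in R_{m_j}$. If $A_0$ is sufficiently ample, then by Serre vanishing every section of $(m_jL+A_0)_{m_jz}$ lifts step by step along the flag. Choose $a$ with $a(x)\ne0$. Then $ag_j\in H^0(X,m_jL+A_0)_{m_jz}$ for all $j$. Multiplying by elements of $V_z$ and taking sums gives the claim.
\end{proof}

\subsection{A Clifford type inequality}

\begin{prop}\label{prop: Clifford}
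Let $L$ be a line bundle on $X$ with $L|_F\equiv K_F$, and let $W\subset H^0(F,L|_F)$ be a subspace. Let $M$ be a line bundle on $X$, let $q\ge1$ and $z\in\NN^b$. Suppose that there is $a\in H^0(F,M-qL)$ with $a(x)\ne0$ such that
$$
aw^q\in H^0(X,M)_z\quad\text{for all }w\in W .
$$
Then for every ample $\QQ$-divisor $A$ on $X$,
$$
\left|\Delta\big(\tfrac1qM+(d+1)H+A\big)_{z/q}\right|\ge 2\dim W .
$$
\end{prop}

\begin{proof}
Take $u\in\NN^{d-1}$ with $W_u\ne0$. Then $W_u$ is a linear series on $C$ of degree at most $K_F\cdot C\le\deg K_C$. Let $e_u$ be the degree of its movable part. By Clifford's theorem in the special case and the Riemann--Roch theorem otherwise,
$$
e_u+2\ge 2\dim W_u .
$$
The series $H^0(X,M)_{(z,qu)}$ contains $a|_C\,w^q$ for all $w\in W_u$, so its movable part has degree at least $qe_u$. Apply Lemma \ref{lem: lift} to it. By the Riemann--Roch theorem, $\nu_n$ takes at least $mqe_u+1-g(C)$ values on the sections of $mM+A_0$ of order $m(z,qu)$. Since $A-\frac1{mq}A_0$ is ample for $m\gg0$, the slice $\Delta(\frac1qM+A)_{(z/q,u)}$ is a non-empty segment of length at least $e_u$.

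Now $\Delta((d+1)H)\supset\{0\}\times[0,1]^{d-1}\times[0,2]$. So the slice in the statement contains the product of $u+[0,1]^{d-1}$ with a segment of length $e_u+2$. These boxes have disjoint interiors, and we sum over $u$.
\end{proof}

\subsection{A convexity lemma}

\begin{lemma}\label{lem: convex}
Let $\Delta\subset\RR^b\times\RR^d$ be a convex body containing a product $\Omega\times\Omega'$ of convex bodies. Let $\rho:\RR^b\to[0,r]$ be measurable with $2\rho(z)\le|\Delta_z|$ for all $z$. Then
$$
2\int\rho\le\theta\Big(\big(2r/|\Omega'|\big)^{1/d}\Big)|\Delta|,
\qquad
2\int\rho+|\Omega|\big(|\Omega'|-2r\big)\le|\Delta| .
$$
\end{lemma}

\begin{proof}
Put $v(z)=|\Delta_z|$. The function $v-2\rho$ is non-negative, and it is at least $|\Omega'|-2r$ on $\Omega$. This gives the second inequality.

For the first, let $v_0=v(z_0)\ge|\Omega'|$ be the maximum of $v$, and let $\tau=(2r/v_0)^{1/d}$. As $\theta$ is non-decreasing, it suffices to show that $\int\min(v,2r)\le\theta(\tau)|\Delta|$. We may assume that $\tau<1$. By the Brunn--Minkowski inequality, $(v/v_0)^{1/d}$ is concave on the projection of $\Delta$. Hence the sets $\Omega_s=\{v\ge s^dv_0\}$ satisfy
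$$
\Omega_{s'}\supset z_0+\frac{1-s'}{1-s}(\Omega_s-z_0)\qquad(0<s<s'<1).
$$
Thus $\varphi(s)=|\Omega_s|/(1-s)^b$ is non-decreasing. For $0\le t\le 1$ we have
$$
\int\min(v,t^dv_0)=v_0\int_0^t d\,s^{d-1}|\Omega_s|\,\mathrm ds=v_0\binom nb^{-1}\int_0^t\varphi\,\mathrm d\theta .
$$
For $t=1$ this is $|\Delta|$. Since $\varphi$ is non-decreasing, $\int_0^\tau\varphi\,\mathrm d\theta\le\theta(\tau)\int_0^1\varphi\,\mathrm d\theta$, as required.
\end{proof}

\section{Some results about direct images and volumes}

From now on $f:X\to Y$ is a fibration of maximal Albanese dimension over $\CC$.

\subsection{The twisted Hodge sheaf}\label{subsection: Hodge}
We argue as in \cite{HP} and \cite[\S4]{HZ}. Let $\CP\in\Pic^0(X)$ be a general torsion element, and put
$$
L=\omega_{X/Y}\otimes\CP,\qquad \CE=f_*L,\qquad r=\chi(F,\omega_F).
$$
By generic vanishing \cite{GL,Hacon}, $H^i(F,L|_F)=0$ for $i>0$. The sheaf $\omega_X\otimes\CP$ is a direct summand of the direct image of the canonical sheaf of an \'etale cover of $X$. So Koll\'ar's torsion freeness and vanishing theorems \cite[Theorem 2.1]{Kollar} and Viehweg's weak positivity theorem \cite[Theorem III]{Viehweg} apply to it. In particular $R^if_*L=0$ for $i>0$, the sheaf $\CE$ is torsion free of rank $r$, and the Grothendieck--Riemann--Roch theorem gives
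$$
\ch(\CE)=\ch(f).
$$
Weak positivity implies that for every ample $\QQ$-divisor $N$ there is $s>0$ such that $(\Sym^s\CE)^{**}(sN)$ is generically generated by global sections. Hence $c_1(\CE)$ is pseudo-effective.

If $F$ is not of general type, then $r=0$ by the Severi inequality. Then $\CE=0$ and all the inequalities in Theorems \ref{main1} and \ref{main2} are trivial. \emph{We therefore assume that $F$ is of general type.}

\subsection{A product inside the Okounkov body}
The next lemma is Kawamata's argument \cite{Kawamata} in terms of Okounkov bodies; see also \cite{CJPW}.

\begin{lemma}\label{lem: product}
Take an adapted flag with $y$ very general. For every $\QQ$-divisor $N$ on $Y$ and every ample $\QQ$-divisor $A$ on $X$,
$$
\Delta(N)\times\Delta(K_F)\subset\Delta(K_{X/Y}+f^*N+A).
$$
\end{lemma}

\begin{proof}
Fix an ample divisor $N_0$ on $Y$. Since $A-\frac1jf^*N_0$ is ample for $j\gg0$, it is enough to show that $\{0\}\times\Delta(K_F)\subset\Delta(K_{X/Y}+\frac1jf^*N_0)$ for all $j\ge1$.

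By \cite[Lemma 7.3]{Viehweg}, there is a birational model $f':X'\to Y'$ of $f$, with morphisms $\pi:X'\to X$ and $\tau:Y'\to Y$, such that $\pi$ contracts every divisor whose image in $Y'$ has codimension at least two. Fix $m\ge1$. As $\tau^*N_0$ is big, weak positivity gives $s>0$ such that
$$
(\Sym^sf'_*\omega_{X'/Y'}^m)^{**}\big(\tfrac{sm}j\tau^*N_0\big)
$$
is generically generated. Its sections give sections of $sm(K_{X'/Y'}+\frac1jf'^*\tau^*N_0)$ with poles only along $\pi$-exceptional divisors. Since $K_{Y'/Y}\ge0$, these descend to sections of $sm(K_{X/Y}+\frac1jf^*N_0)$. For general $y$, their restrictions to $F$ include $w^s$ for every $w\in H^0(F,mK_F)$. There are countably many pairs $(j,m)$, so a very general $y$ works for all of them.
\end{proof}

\subsection{Volumes under reduction modulo $p$}

\begin{lemma}\label{lem: mod p}
Let $D$ be a big $\QQ$-divisor on $X$ and let $\varepsilon>0$. There is a model of $(X,D)$ over a finitely generated subring of $\CC$ such that $D$ has volume at most $\vol(D)+\varepsilon$ on every geometric closed fiber.
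\end{lemma}

\begin{proof}
By the orthogonality estimate \cite[Theorem 4.1]{BDPP}, there are Fujita approximations $\mu^*D=A+E$, with $\mu$ birational, $A$ ample and $E$ effective, such that $A^n\to\vol(D)$ and $A^{n-1}E\to0$. Choose one with
$$
\frac{(\mu^*D\cdot A^{n-1})^n}{(A^n)^{n-1}}\le\vol(D)+\varepsilon .
$$
Spread it out so that on every fiber $\mu$ is a birational morphism of smooth varieties and $A$ is ample. The left hand side is constant in the family. On each fiber it bounds the volume of $D$ from above, by the Khovanskii--Teissier inequality and Fujita approximation in positive characteristic \cite{Takagi}.
\end{proof}

\subsection{\'Etale covers}\label{subsection: covers}
Let $J_F\subset\Alb(X)$ be the image of $\Alb(F)$. Choose a homomorphism $\Alb(X)\to J$ restricting to an isogeny $J_F\to J$. The induced map $X\to J$ is generically finite on $F$, and the image of $\pi_1(F)$ has finite index in $\pi_1(J)$. For $m$ prime to this index, let $\pi_m:X^{(m)}\to X$ be the pull-back of the multiplication by $m$ on $J$. The preimage $F^{(m)}$ of $F$ is connected. So
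$$
f^{(m)}=f\circ\pi_m:X^{(m)}\to Y
$$
is again a fibration of maximal Albanese dimension. Passing from $f$ to $f^{(m)}$ multiplies $\ch(f)$, $\vol(F)$ and $\chi(F,\omega_F)$ by $\deg\pi_m$, and leaves $\theta_f$ unchanged.

A fixed very ample divisor on $J$ pulls back to base point free divisors $H$ on $X$ and $H^{(m)}$ on $X^{(m)}$. They are big on the general fibers, and
\begin{equation}\label{eq: small H}
H^{(m)}\equiv m^{-2}\pi_m^*H .
\end{equation}

\section{Slope inequalities with an error term}

In this section $H$ is any base point free divisor on $X$ which is big on a general fiber. Flags over $\CC$ are adapted, with $y$ very general. We keep the notation of \S\ref{subsection: Hodge}.

\subsection{The top Chern character}

\begin{prop}\label{prop: slope1}
Let $Y$ be as in Theorem \ref{main1} and let $N$ be ample. Then \eqref{eq: main theta} and \eqref{eq: main defect} hold with $K_{X/Y}$ replaced by $K_{X/Y}+(d+1)H$.
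\end{prop}

\begin{proof}
Fix a very ample divisor $G$ on $Y$. In Steps 1--3 we assume that $b\le2$.

\textbf{Step 1}: Reduction modulo $p$.

Fix $\varepsilon>0$ and an ample $\QQ$-divisor $A$ on $X$, and put
$$
D=K_{X/Y}+(d+1)H+f^*N+2A .
$$
Choose convex bodies $\Omega$ and $\Omega'$ in the interiors of $\Delta(N)$ and $\Delta(K_F)$, with volumes within $\varepsilon$ of $N^b/b!$ and $\vol(F)/d!$. By Lemma \ref{lem: product}, $D$ is big and $\Omega\times\Omega'$ lies in the interior of $\Delta(D)$. So $\Omega\times\Omega'$ lies in the convex hull of the normalized valuations of finitely many sections of multiples of $D$.

Spread out all the data, including these sections, and pass to a general geometric closed fiber, over a field $k$ of characteristic $p$. Keeping the same letters, we may assume the following.
\begin{itemize}
\item[(a)] The flag is adapted, $N$ and $A$ are ample, and $\CP$ is torsion.
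\item[(b)] The reduction of $\CE$ is torsion free and has the same Chern numbers. It is locally free on an open set $U\ni y$ whose complement has codimension at least two. The map $f^*\CE\to L$ embeds $\CE\otimes k(y)$ in $H^0(F,L|_F)$.
\item[(c)] For some $s>0$, the sheaf $\Sym^s\CE(\frac s2N)$ is generically generated by its sections over $U$.
\item[(d)] $\Omega\times\Omega'\subset\Delta(D)$, and $\vol(D)$ exceeds its value over $\CC$ by at most $\varepsilon$ (Lemma \ref{lem: mod p}).
\end{itemize}

\textbf{Step 2}: Sections of Frobenius pull-backs.

Let $q$ be a power of $p$, and let $\Phi$ denote the absolute $q$-th power Frobenius morphism. Fix $l$ with $lN$ integral. Put $N_q=\lfloor q/l\rfloor\, lN$ and
$$
V=H^0\big(Y,(\Phi^*\CE)(N_q)\big).
$$
As $\Phi$ is flat, $\Phi^*\CE$ is torsion free and $\ch_i(\Phi^*\CE)=q^i\ch_i(\CE)$.

We claim that $H^2(Y,(\Phi^*\CE)(N_q))=0$ for $q\gg0$. Otherwise $b=2$, and Serre duality gives a non-zero map $\Phi^*\CE\to\CO_Y(K_Y-N_q)$. Take its $s$-th symmetric power and use (c). We find that $s(K_Y-N_q+\frac q2N)$ has a non-zero section over $U$, hence over $Y$. This is impossible for $q\gg0$. The Riemann--Roch theorem now gives
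\begin{equation}\label{eq: h0}
\dim V\ge\chi\big(Y,(\Phi^*\CE)(N_q)\big)=q^b\lambda_f(N)+O(q^{b-1}).
\end{equation}

\textbf{Step 3}: The slices of $\Delta(D)$.

Pulling back $f^*\CE\to L$ by $\Phi$ gives $f^*\Phi^*\CE\to L^q$, and hence a linear map $V\to H^0(X,qL+f^*N_q)$. In a local frame $w_1,\dots,w_r$ of $\CE$ at $y$, it sends $\sum c_i\Phi^*w_i$ to $\sum (f^*c_i)w_i^q$. For a non-zero element of $V$, let $z\in\NN^b$ be the lexicographically smallest valuation of the $c_i$. Let $\gamma_i\in k$ be the leading coefficient of $c_i$ if its valuation is $z$, and zero otherwise. Then
$$
\sum\gamma_iw_i^q|_F=\Big(\sum\gamma_i^{1/q}w_i|_F\Big)^q ,
$$
which is non-zero by (b). So the image has order $z$, and this is its leading coefficient. We may thus regard $V$ as a subspace of $H^0(X,qL+f^*N_q)$, and
$$
V_z=\{w^q\mid w\in W(z)\}
$$
for a subspace $W(z)\subset\CE\otimes k(y)$ of the same dimension as $V_z$.

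Apply Proposition \ref{prop: Clifford} with $W=W(z)$, $M=qL+f^*N_q$ and $a=1$. The difference between $D$ and $\frac1qM+(d+1)H+A$ is $\QQ$-linearly equivalent to $A+f^*(N-\frac1qN_q)$. Its Okounkov body contains $[0,1/q]^b\times\{0\}$ for $q\gg0$. Define $\rho$ to be $\dim V_z$ on the cube $\frac1q(z+[0,1)^b)$ for $z\in\NN^b$, and zero elsewhere. Then
$$
0\le\rho\le r,\qquad 2\rho(t)\le|\Delta(D)_t|\ \ (t\in\RR^b),\qquad \int\rho=q^{-b}\dim V .
$$
Apply Lemma \ref{lem: convex} and let $q\to\infty$, using \eqref{eq: h0}. We obtain
\begin{gather*}
2n!\,\lambda_f(N)\le\theta\Big(\big(2r/|\Omega'|\big)^{1/d}\Big)\vol(D),\\
2n!\,\lambda_f(N)+n!\,|\Omega|\big(|\Omega'|-2r\big)\le\vol(D).
\end{gather*}
By (d), we conclude by letting $\varepsilon\to0$ and then $A\to0$.

\textbf{Step 4}: Projective spaces and abelian varieties.

Here we stay over $\CC$. For arbitrarily large and divisible $l$ there is a finite morphism $\phi:Y\to Y$ acting by $l^i$ on $H^{2i}(Y,\QQ)$. On an abelian variety, take the multiplication by $m$, with $l=m^2$. On $\PP^b$, raise the coordinates to the $l$-th power. We choose general coordinates, so that the coordinate hyperplanes pull back to a simple normal crossing divisor on $X$.

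In both cases the base change $f':X'\to Y$ of $f$ by $\phi$ has smooth total space and the same general fiber, and $K_{X'/Y}$ is the pull-back of $K_{X/Y}$. Let $L'$ and $H'$ be the pull-backs of $L$ and $H$, and put $V=H^0(X',L'+lf'^*N)$. Since $f'_*L'=\phi^*\CE$ and $lN-K_Y$ is ample, Koll\'ar vanishing gives
$$
\dim V=l^b\lambda_f(N)+O(l^{b-1}).
$$
For an ample $\QQ$-divisor $A$ on $X'$, put
$$
D'=K_{X'/Y}+(d+1)H'+f'^*(lN+bG)+A.
$$
Let $\rho=\dim V_z\le r$ on $z+[0,1)^b$. Proposition \ref{prop: Clifford} with $q=1$ and the inclusion $\Delta(bG)\supset[0,1]^b$ give $2\rho(t)\le|\Delta(D')_t|$. By Lemma \ref{lem: product}, we may apply Lemma \ref{lem: convex} with $\Omega=\Delta(lN)$ and $\Omega'=\Delta(K_F)$. As $A\to0$,
$$
\vol(D')\to l^b\,\vol\big(K_{X/Y}+(d+1)H+f^*(N+\tfrac blG)\big).
$$
Divide by $l^b$ and let $l\to\infty$.
\end{proof}

\subsection{A sharper estimate for the canonical bundle}
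We now apply Clifford's theorem a second time, on a curve in the base.

\begin{prop}\label{prop: slope2}
Suppose that $\kappa(Y)\ge0$, and let $G$ be a big and base point free divisor on $Y$. Then
\begin{multline*}
\vol\big(K_X+(d+1)H+(b+1)f^*G\big)\\ \ge 2n!\,h^0(X,\omega_X\otimes\CP)+\binom nb\vol(Y)\big(\vol(F)-d!\,r\big).
\end{multline*}
\end{prop}

\begin{proof}
Put $M=\omega_X\otimes\CP$, $V=H^0(X,M)$, $\Gamma=Y_{b-1}$ and $Z=X_{b-1}$. By adjunction,
$$
\gamma:=\deg K_\Gamma\ge K_Y\cdot\Gamma\ge0 .
$$
For $u\in\NN^{b-1}$, let $\CG_u\subset(f|_Z)_*M_u$ be the subsheaf generated by $V_u$. It is a globally generated vector bundle on $\Gamma$ of rank at most $r$. Let $\CG_u^t$ be the part of its Harder--Narasimhan filtration with slopes greater than $t$. These finitely many sheaves do not depend on $y\in\Gamma$. So we may assume that their fibers at $y$ embed in $H^0(F,L|_F)$. Define
$$
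\rho(u',t)=\rank\CG_u^{t-2}\qquad\text{for }u'\in u+[0,1)^{b-1},\ t\ge0,
$$
and $\rho=0$ elsewhere. Fix an ample $\QQ$-divisor $A$ on $X$, and put
$$
D_0=K_X+(d+1)H+2A,\qquad D=D_0+(b+1)f^*G .
$$

\textbf{Step 1}: We have $2\rho(z)\le|\Delta(D)_z|$ for all $z\in\RR^b$.

Take $u$ with $V_u\ne0$. The fiber of $\CG_u$ at $y$ is $V_{(u,0)}$. So Proposition \ref{prop: Clifford} with $q=1$ gives
\begin{equation}\label{eq: slice0}
|\Delta(D_0)_{(u,0)}|\ge2\rank\CG_u .
\end{equation}
Let $t\ge0$ be rational. For $m$ large and divisible, all slopes of $(\Sym^m\CG_u^t)(-mt\,y)$ exceed $\gamma+1$, so this bundle is globally generated. If $\fb$ is the base ideal of $V_u$, the image of $f^*\Sym^m\CG_u\to M_u^m$ is $\fb^m\otimes M_u^m$. Hence for each non-zero $w$ in the fiber of $\CG_u^t$ at $y$, some section of $\fb^m\otimes M_u^m$ vanishes to order $mt$ along $F$ with leading coefficient $w^m$. Lemma \ref{lem: lift} gives $a$ and $A_0$, independent of $m$, with
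$$
a|_F\,w^m\in H^0(X,mM+A_0)_{m(u,t)} .
$$
Take $m$ so large that $A-\frac1mA_0$ is ample. Proposition \ref{prop: Clifford} with $q=m$ yields
\begin{equation}\label{eq: slicet}
|\Delta(D_0)_{(u,t)}|\ge2\rank\CG_u^t .
\end{equation}
Finally, $\Delta((b+1)G)\supset[0,1]^{b-1}\times[0,2]$. The claim at $z=(u',t)$ therefore follows from \eqref{eq: slice0} if $t<2$. If $t\ge2$, it follows from \eqref{eq: slicet} at a rational number slightly larger than $t-2$.

\textbf{Step 2}: Counting sections.

Let $\eta(t)=1$ for $t\le\gamma$ and $\eta(t)=2$ for $t>\gamma$. Consider a semistable bundle on $\Gamma$ of rank $e$ and slope $\mu\ge0$. If $\mu\le\gamma$, then $2h^0\le e(\mu+2)$ by Clifford's theorem for semistable bundles \cite[Theorem 2.1]{BGN}. If $\mu>\gamma$, then $2h^0=e(2\mu-\gamma)$. In both cases $2h^0\le e\int_0^{\mu+2}\eta$. Summing over the Harder--Narasimhan factors of all $\CG_u$, we get
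$$
2\dim V\le2\sum_uh^0(\Gamma,\CG_u)\le\int\eta(t)\rho(u',t).
$$
By Step 1, the function $|\Delta(D)_z|-\eta\rho$ is non-negative. On $\Delta(K_Y)$, the last coordinate $t$ is at most $K_Y\cdot\Gamma\le\gamma$, so $\eta\rho\le r$ there. On the same set, $|\Delta(D)_z|\ge\vol(F)/d!$ by Lemma \ref{lem: product}. Integrating, we find that
$$
\frac{\vol(D)}{n!}\ge2\dim V+\frac{\vol(Y)}{b!}\left(\frac{\vol(F)}{d!}-r\right).
$$
Let $A\to0$.
\end{proof}

\section{Proof of the main theorems}

The sharpness statements are proved in \S\ref{subsection: sharp}.

\subsection{Proof of Theorem \ref{main1}}
By continuity we may assume that $N$ is ample. Apply Proposition \ref{prop: slope1} to $f^{(m)}$ and $H^{(m)}$ from \S\ref{subsection: covers}, and divide by $\deg\pi_m$. By \eqref{eq: small H}, we obtain \eqref{eq: main theta} and \eqref{eq: main defect} with $K_{X/Y}$ replaced by $K_{X/Y}+\frac{d+1}{m^2}H$. Now let $m\to\infty$.

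Taking $N=0$ gives \eqref{eq: main}. If its two sides are equal and positive, then \eqref{eq: main theta} forces $\theta_f=1$, that is, $\delta(F)=0$.

\subsection{Proof of Theorem \ref{main2}}
For (1), contracting $(-1)$-curves on $Y$ changes neither $v_f$ nor $\chi_f$. So we may assume that $K_Y$ is nef. Inequality \eqref{eq: main defect} for $N=K_Y$ becomes
$$
v_f\ge2n!\left(\lambda_f(K_Y)-r\frac{K_Y^b}{b!}\right).
$$
If $b=1$, the term in brackets is $\deg\CE=\chi_f$. If $b=2$, it is $\ch_2(\CE)+c_1(\CE)K_Y$, while the Riemann--Roch theorem for $\CE\otimes\omega_Y$ gives $\chi_f=\ch_2(\CE)+\frac12c_1(\CE)K_Y$. Thus
$$
v_f\ge2n!\,\chi_f+n!\,c_1(\CE)K_Y .
$$
The last term is non-negative because $c_1(\CE)$ is pseudo-effective.

For (2), let $Y^{(m)}\to Y$ be the connected \'etale cover induced by the multiplication by $m$ on $\Alb(Y)$. A very ample divisor on $\Alb(Y)$ gives big and base point free divisors $G$ on $Y$ and $G^{(m)}$ on $Y^{(m)}$, and $m^2G^{(m)}$ is numerically equivalent to the pull-back of $G$. Apply Proposition \ref{prop: slope2} to
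$$
X^{(m)}\times_YY^{(m)}\to Y^{(m)},
$$
with $G^{(m)}$ and the pull-back of $H^{(m)}$. The total space is of maximal Albanese dimension. By generic vanishing, the $h^0$ in the proposition equals the Euler characteristic of its canonical bundle. Divide by the degree of this cover of $X$ and let $m\to\infty$. We get
$$
\vol(X)\ge2n!\,\chi(X,\omega_X)+\binom nb\vol(Y)\big(\vol(F)-d!\,\chi(F,\omega_F)\big),
$$
which is (2) after rearranging.

\subsection{An example with equality}\label{subsection: sharp}
This extends the example in \cite[\S6]{HZ}. Let $Y$ be arbitrary and let $J$ be an abelian variety of dimension $d$. Take very ample divisors $L_1$ on $Y$ and $L_2$ on $J$. Let $X\to Y\times J$ be the double cover defined by a smooth member of $|2(L_1+L_2)|$. Then $f:X\to Y$ is of maximal Albanese dimension, $K_{X/Y}$ is the pull-back of $L_1+L_2$, and $\ch(f)=\frac{L_2^d}{d!}e^{L_1}$. For $N$ nef,
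$$
\vol(K_{X/Y}+f^*N)=2\binom nb(L_1+N)^bL_2^d=2n!\,\lambda_f(N)>0 .
$$
So all inequalities in Theorem \ref{main1} are equalities. If $Y$ is an abelian variety, then $\delta(Y)=0$ and $v_f=2n!\,\chi_f>0$. Thus Theorem \ref{main2} is sharp as well.

\subsection{Proof of Theorem \ref{main3}}

\subsubsection{Part (1)}
We begin with $b=3$. Let $J$ be an abelian threefold. Let $\iota$ act on $Z=J\times(\PP^1)^3$ trivially on $J$ and by $t\mapsto-t$ on each $\PP^1$. Its fixed locus has dimension three. Let $S_0\subset Z$ be the preimage of the intersection of three general, sufficiently ample divisors on $Z/\iota$. Then $S_0$ is a smooth threefold with ample canonical class which dominates $J$, and $\iota$ has a finite number $k>0$ of fixed points on it.

Let $S\to S_0$ be the blow-up of these points, with exceptional divisor $E$. The quotient $Y=S/\iota$ is smooth and of maximal Albanese dimension. For the double cover $\pi:S\to Y$, write $\pi_*\omega_{S/Y}=\CO_Y\oplus\CO_Y(R)$. Then
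$$
\pi^*R\sim E,\qquad R^3=k/2,\qquad \pi^*K_Y\sim K_{S_0}+E,\qquad K_S\sim K_{S_0}+2E ,
$$
where $K_{S_0}$ stands for its pull-back. Hence $\vol(S)=2\vol(Y)>0$. The holomorphic Lefschetz formula gives $\chi(\CO_Y)-\chi(\CO_Y(-R))=k/8$. By Serre duality,
$$
\chi(S,\omega_S)=2\chi(Y,\omega_Y)+k/8 .
$$

Let $F\to F'$ be a connected \'etale double cover of a curve of genus two. Let $X$ be the quotient of $S\times F$ by the diagonal involution, which acts freely. The fibration $f:X\to Y$ has general fiber $F$. It is of maximal Albanese dimension because $X$ maps to $F'$. We have
$$
\vol(X)=\tfrac12\vol(S\times F)=4\vol(Y)\vol(F),\qquad \chi(X,\omega_X)=\chi(S,\omega_S).
$$
Thus $v_f=0$ and $\chi_f=k/8>0$.

Both eigenspaces of $H^*(F,\omega_F)$ have Euler characteristic one. So $\ch(f)=1+e^R$ and $\lambda_f=k/12>0$. On the other hand, $K_{X/Y}$ pulls back to $E+K_F$ on $S\times F$, which is not big. So $\vol(K_{X/Y})=0$.

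To raise $b$ by one, fix a curve $B$ of genus two. The product of $f$ with the identity of $B$ still has $v_f=0<\chi_f$. The product of $f$ with a fibration over $B$ from \S\ref{subsection: sharp} still has $\vol(K_{X/Y})=0<\lambda_f$. Iterating proves (1).

\subsubsection{Part (2)}
We use the iterated Kodaira construction; see \cite[Chapter 2]{HM}. Start with a curve of genus two over a point. Let $X\to Y$ be a smooth family of curves of genus at least two with $K=K_{X/Y}$ nef and $K^n>0$. Consider the first projection $X\times_YX\to X$ with its diagonal section $\Sigma$. After a finite base change $Y'\to X$ with $Y'$ smooth, take an \'etale double cover with connected fibers, and then a double cover branched along the preimage of $\Sigma$.

This gives a smooth family $X'\to Y'$, and $K_{X'/Y'}$ is the pull-back of $p_2^*K+\frac12\Sigma$. Since $\Sigma|_\Sigma=-K$, this divisor is nef, and its top self-intersection is $(1-2^{-n-1})K^n>0$. We thus get such a family over a base of any dimension. Its fibers dominate the initial curve, so it is of maximal Albanese dimension.

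For a smooth family of curves, the Grothendieck--Riemann--Roch theorem gives $\ch(f)=f_*\big(K/(1-e^{-K})\big)$. For $n$ even, this means that
$$
n!\,\lambda_f=B_nK_{X/Y}^n,
$$
where $B_n$ is the Bernoulli number. For $n\ge14$ with $n\equiv2\pmod4$ we have $B_n\ge B_{14}=7/6>1/2$. So \eqref{eq: main} fails.

\subsubsection{Part (3)}
Multiplying $X$ by a curve of genus two changes neither $K_{X/B}^n/(nK_F^{n-1})$ nor $\chi_f/\chi(F,\omega_F)$. It is therefore enough to treat $n=3$.

Let $B=\PP^1$, let $J$ be an abelian surface, and let $H$ be very ample on $J$ with $H^2=h$. Denote by $T$ a fiber of $J\times B\to B$. Let $W$ be the blow-up of $J\times B$ along the intersection of general members of $|H|$ and $|2H+T|$, with exceptional divisor $E=K_{W/B}$. The divisor $M=2H+T-E$ is base point free. The strict transforms of the two members are disjoint, so $EM=HM$ and $M^2=M(H+T)$. From $MH^2=h$ and $MHT=2h$ we get
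$$
M^3=5h,\qquad M^2T=2h,\qquad EM^2=3h,\qquad EMT=2h .
$$

Let $X\to W$ be the double cover defined by a smooth member of $|2kM|$. Then $K_{X/B}$ is the pull-back of the nef divisor $E+kM=(k-1)M+2H+T$. So $f:X\to B$ is relatively minimal and of maximal Albanese dimension. We compute, using the Riemann--Roch theorem for the second line,
\begin{align*}
K_{X/B}^3&=h(10k^3+18k^2)+O(k), & K_F^2&=h(4k^2+8k)+O(1),\\
\chi_f&=h\big(\tfrac56k^3+\tfrac34k^2\big)+O(k), & \chi(F,\omega_F)&=h(k^2+k).
\end{align*}
Therefore
$$
\frac{K_{X/B}^3}{3K_F^2}=\frac56k-\frac16+O(k^{-1}),\qquad \frac{\chi_f}{\chi(F,\omega_F)}=\frac56k-\frac1{12}+O(k^{-1}).
$$
For $k\gg0$ the first number is smaller than the second, which proves (3).

\end{document}
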